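\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{On the number of real zeroes of Hankel determinants\\
and the Hawaii inequalities of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a real function $\varphi$, let $\tau_k=\det(\varphi^{(i+j)})_{0\le i,j<k}$.
We prove that, for every $k$, the total number of real zeroes of
$\tau_1,\dots,\tau_k$ cannot increase when $\varphi$ evolves by the heat
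equation. For a real polynomial of degree $d$, it follows that
$\tau_1,\dots,\tau_{2r}$ together have at most $r(d+1-r)$ real zeroes, and that
$\tau_1,\dots,\tau_d$ always have exactly $\lfloor (d+1)^2/4\rfloor$. The bounds
are sharp, and the case $r=1$ is the Hawaii conjecture, proved by Tyaglov. We also
extend Descartes' rule of signs and the Sturm--Hurwitz theorem to all $k$, and we
prove the Hawaii inequality for trigonometric polynomials and, up to an error
$O(\log^2T)$, for the Riemann $\Xi$-function.
\end{abstract}

\section*{Introduction}

This paper is about the real zeroes of the Hankel determinants
\[
\tau_0=1,\qquad
\tau_k=\tau_k[\varphi]=\det\bigl(\varphi^{(i+j)}\bigr)_{i,j=0}^{k-1},\quad k\ge1,
\]
of a real analytic function $\varphi$. The first is $\varphi$ itself. The second,
$\varphi\varphi''-(\varphi')^2$, is the numerator of
\[
Q[\varphi]=(\varphi'/\varphi)'=\tau_2/\tau_1^2 .
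\]

Craven, Csordas and Smith~\cite{CCS} traced to Gauss the question of how the real
zeroes of $Q[p]$ are related to the nonreal zeroes of a real polynomial $p$. Their
proposed answer became known as the Hawaii conjecture, and it was proved by
Tyaglov. We write $Z_\R$ and $Z_\C$ for the numbers of real and nonreal zeroes,
with multiplicities.

\begin{thmA}[\cite{Ty}]
If $p$ is a nonconstant real polynomial, then $Z_\R(Q[p])\le Z_\C(p)$.
\end{thmA}

Tyaglov's theorem covers the whole class $\mathcal{L-P}^*$ of products of a real
polynomial and a Laguerre--P\'olya function. His proof is an induction on the
number of nonreal zeroes, using operators $D-\sigma$, where $D=d/dx$.
Sheil-Small~\cite[Chapter~9]{SS} and Borcea and Shapiro~\cite{BS} had looked for a
geometric explanation in the level curves of $p'/p$, but the stronger conjecture
made in~\cite{BS} was refuted by Edwards and Hinkkanen~\cite{EH}.

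Shapiro~\cite{Sh} proposed several generalizations of Theorem~A. The one that
replaces $\tau_2$ by the Hessian of a binary form is false; see~\cite{KTV}. Nor
does the bound $Z_\C(p)$ persist for the higher coefficients of $|p(x+iy)|^2$. For
$p=(x^2+1)(x^2-\frac14)$, the coefficient of $y^4$ is
$6x^4-\frac32x^2+\frac1{16}$, which has four real zeroes.

We show that Theorem~A is one of a sequence of sharp inequalities, and that this
sequence ends in an identity. Let $Z_k(p)$ be the number of real zeroes of
$\tau_k[p]$. A simple zero counts once, and multiple zeroes are weighted as in
Definition~\ref{def:weight}. With these weights $Z_1(p)=Z_\R(p)$ and
$Z_2(p)=Z_\R(Q[p])$.

\begin{mainthm}\label{thm:main}
For every real polynomial $p$ of degree $d\ge1$,
\[
Z_1(p)+\dots+Z_k(p)\le\Bigl\lceil\frac k2\Bigr\rceil
\Bigl(d+1-\Bigl\lceil\frac k2\Bigr\rceil\Bigr),\qquad 1\le k\le d.
\]
The Hermite polynomial of degree $d$ gives equality for all $k$. For $k=d$,
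equality holds for every $p$:
\[
Z_1(p)+\dots+Z_d(p)=\Bigl\lfloor\frac{(d+1)^2}{4}\Bigr\rfloor .
\]
\end{mainthm}

The case $k=2$ is Theorem~A. We know of no earlier bound of this kind for
$k\ge3$. Since $\deg\tau_k=k(d+1-k)$, the determinants have $\binom{d+2}{3}$
complex zeroes in all. The theorem says that the number of real ones depends only
on $d$, and it restricts how they are shared among the $\tau_k$.

The reason is a monotonicity property of the heat equation. Sturm~\cite{St} showed
that the number of real zeroes of a solution does not increase; see
also~\cite{An}. We prove the same for $Z_1+\dots+Z_k$, for every $k$. In the
simplest case two real zeroes of $\tau_k$ collide and disappear, and at the same
point two real zeroes of $\tau_{k+1}$ are born. For $k=1$ this links the two
quantities in Gauss' question: real zeroes of $Q$ are created only when nonreal
zeroes of $p$ are. The proof does not use Theorem~A, although the operator
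$D-\sigma$ with large $\sigma$ may be viewed, up to a translation and a constant
factor, as a short backward step of this flow.

The $\tau_k$ are also the tau functions of the Toda lattice. For exponential sums,
the \emph{total} number of their real zeroes appears, as a count of blow-ups, in
the work of Kodama and Ye~\cite{KY} and of Casian and Kodama~\cite{CK1}. Casian
and Kodama~\cite{CK2} conjectured that the same number counts the real roots, in
one variable, of the Schur polynomials of rectangular shape. These are the
$\tau_k$ of a polynomial, so the identity in Theorem~\ref{thm:main} establishes
that count in type~$A$.

Section~\ref{s1} describes the multiple zeroes of Hankel determinants.
Section~\ref{s2} contains the monotonicity theorem. In Section~\ref{s3} we prove
Theorem~\ref{thm:main}, together with sharp lower bounds and a description of the
cases of equality. Section~\ref{s4} extends Descartes' rule of signs to all $k$.
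Section~\ref{s5} treats periodic functions and the Riemann $\Xi$-function, where an
induction on the number of nonreal zeroes is not available.

\section{Hankel determinants. Definitions and basic properties}\label{s1}

Let $\varphi\not\equiv0$ be real and analytic on an interval, and let $V_k$ be the
real span of $\varphi,\varphi',\dots,\varphi^{(k-1)}$. The \emph{rank}
$n\le\infty$ of $\varphi$ is the dimension of the span of all its derivatives.
Since $\tau_k$ is the Wronskian $W(\varphi,\dots,\varphi^{(k-1)})$, we have
$\tau_k\not\equiv0$ exactly when $k\le n$. A polynomial of degree $d$ has rank
$d+1$.

\subsection{Gaps and weights}

The following lemma is a form of the classical block structure of Hankel
determinants; compare~\cite{FH}.

\begin{lemma}\label{lem:gap}
Let $0\le a<n$ and $\tau_a(x_0)\ne0$. There is an integer $l\ge1$ such that, for
$0\le j\le l$, the space $V_{a+j}$ has a basis whose elements vanish at $x_0$ to
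the exact orders
\begin{equation}\label{orders}
0,1,\dots,a-1,\qquad a+l-j,\dots,a+l-1 .
\end{equation}
Consequently, $\tau_{a+j}$ vanishes at $x_0$ to the exact order $j(l-j)$.
\end{lemma}

\begin{proof}
As $\tau_a(x_0)\neq0$, the space $V_a$ has a basis with orders $0,\dots,a-1$.
Subtracting an element of $V_a$ from $\varphi^{(a)}$, we get a function $\psi$ of
order at least $a$. It is not identically zero, because $a<n$. Denote its order by
$a+l-1$. The space $V_{a+j}$ is spanned by $V_a$ and
$\psi,\psi',\dots,\psi^{(j-1)}$, which gives~\eqref{orders}. The Wronskian of $k$
functions with distinct orders $m_1,\dots,m_k$ has order $\sum m_i-k(k-1)/2$. For
the orders~\eqref{orders} this equals $j(l-j)$.
\end{proof}

If $l\ge2$, we call $(a,a+l)$ a \emph{gap} at $x_0$. Since $\tau_0=1$, every
$k\le n$ with $\tau_k(x_0)=0$ satisfies $a<k<a+l$ for exactly one gap.

\begin{definition}\label{def:weight}
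For $0<j<l$, put
\[
\nu^-(j,l)=\begin{cases}l-j,& j\text{ odd},\\0,& j\text{ even},\end{cases}
\qquad
\nu^+(j,l)=\begin{cases}j,& l-j\text{ odd},\\0,& l-j\text{ even}.\end{cases}
\]
If $(a,a+l)$ is a gap at a real point $x_0$, the zero $x_0$ of $\tau_{a+j}$ has
\emph{weight} $\nu^-(j,l)$. We denote by $Z_k(\varphi)$ the sum of the weights of
the real zeroes of $\tau_k$, and we put
\[
S_k(\varphi)=Z_1(\varphi)+\dots+Z_k(\varphi).
\]
When only the zeroes in a set $X$ are counted, we write $Z_k(\varphi;X)$ and
$S_k(\varphi;X)$.
\end{definition}

\begin{note}\label{rem:weights}
A zero of $\tau_k$ is simple exactly when its gap has $l=2$, and then its weight
is~$1$. A zero of $\varphi$ of multiplicity $m$ corresponds to the gap $(0,m+1)$.
It contributes $m$ to $Z_1$ and nothing to $Z_2$. A zero of $Q[\varphi]$ of
multiplicity $m$ corresponds to the gap $(1,m+2)$ and contributes $m$ to $Z_2$.
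Thus $Z_1(\varphi)=Z_\R(\varphi)$ and $Z_2(\varphi)=Z_\R(Q[\varphi])$.
\end{note}

\begin{lemma}\label{lem:sums}
Let $1\le i\le l-1$ and $r=\lceil i/2\rceil$. Then
\[
\sum_{j=1}^i\nu^+(j,l)\le\sum_{j=1}^i\nu^-(j,l)=r(l-r).
\]
Equality holds if and only if $i=l-1$, and both sums are then
$\lfloor l^2/4\rfloor$.
\end{lemma}

\begin{proof}
The second sum is $rl-(1+3+\dots+(2r-1))=r(l-r)$. If $l$ is even, the first sum is
$r^2$, and the difference is $r(l-2r)$. If $l$ is odd, the first sum is
$\lfloor i/2\rfloor(\lfloor i/2\rfloor+1)$. The difference is then $r(l-1-i)$ for
even $i$ and $r(l-i)$ for odd $i$. In each case it is nonnegative and vanishes
only for $i=l-1$.
\end{proof}

Since $r(l-r)\ge i$, every upper bound for $S_k$ is also an upper bound for the
sum of the numbers of distinct real zeroes of $\tau_1,\dots,\tau_k$.

\subsection{Wronskians of heat polynomials}

Define $h_q(x,t)$ by $\sum_{q\ge0}h_qz^q=e^{xz+tz^2}$, and put $h_q=0$ for $q<0$.
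Then $h_q=e^{tD^2}x^q/q!$ and $Dh_q=h_{q-1}$. For fixed $t<0$ these are rescaled
Hermite polynomials, orthogonal with respect to $e^{x^2/4t}dx$. Let
\[
W_{j,l}(x,t)=W(h_{l-j},\dots,h_{l-1})
=\det\bigl(h_{l-j+\alpha-\beta}\bigr)_{\alpha,\beta=1}^{j},\qquad 0<j<l.
\]
This polynomial has degree $j(l-j)$ in $x$. We use the following classical result.

\begin{theorem}[Karlin--Szeg\H{o} {\cite[Theorems 1 and 2]{KS}}]\label{thm:KS}
Let $P_0,P_1,\dots$ be orthogonal polynomials for a positive measure on $\R$ with
infinite support. The Wronskian $W(P_m,\dots,P_{m+j-1})$ has no real zeroes if $j$
is even. If $j$ is odd, it has exactly $m$ real zeroes, and they are simple.
\end{theorem}

\begin{lemma}\label{lem:hermite}
The polynomial $W_{j,l}(\cdot,t)$ has exactly $\nu^-(j,l)$ real zeroes for $t<0$
and exactly $\nu^+(j,l)$ for $t>0$. All of them are simple.
\end{lemma}

\begin{proof}
For $t<0$ this is Theorem~\ref{thm:KS}. The two Jacobi--Trudi formulas
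\cite[I, (3.4) and (3.5)]{Mac}, applied to a rectangle with $j$ rows and $l-j$
columns, give
\[
W_{j,l}=\det\bigl(e_{j+\alpha-\beta}\bigr)_{\alpha,\beta=1}^{l-j},
\qquad\text{where}\quad
\sum e_qz^q=\Bigl(\sum h_q(-z)^q\Bigr)^{-1}=e^{xz-tz^2}.
\]
Hence $W_{j,l}(x,t)=W_{l-j,l}(x,-t)$. It remains to note that
$\nu^-(l-j,l)=\nu^+(j,l)$.
\end{proof}

\section{The number of real zeroes of Hankel determinants under the heat flow}
\label{s2}

By a \emph{solution} on $I\times J$, where $I$ and $J$ are intervals and $I$ is
open, we mean a real function satisfying $u_t=u_{xx}$ which extends, near each
point, to a smooth function of complex $x$ and of $t\in J$ that is holomorphic in
$x$. The interval $J$ may contain its endpoints. We write $\tau_k(x,t)$ for
$\tau_k[u(\cdot,t)](x)$, and $S_k(t)$ for $S_k(u(\cdot,t))$.

\subsection{A neighbourhood of one point}

The rescaling in the next proof is the one used for a single function by Sturm. For
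Wronskians it is a special case of the Schur function expansion of a tau
function~\cite{SW}.

\begin{lemma}\label{lem:local}
Let $u$ be a solution, let $(a,a+l)$ be a gap of $u(\cdot,t_0)$ at $x_0$, and let
$0<j<l$. There is a neighbourhood $U$ of $x_0$ such that, for all $t\in J$ close
to $t_0$, the function $\tau_{a+j}(\cdot,t)$ has exactly $\nu^-(j,l)$ real zeroes
in $U$ if $t<t_0$, and exactly $\nu^+(j,l)$ if $t>t_0$. All of them are simple.
\end{lemma}

\begin{proof}
Assume that $x_0=t_0=0$, and put $k=a+j$ and $\varphi=u(\cdot,0)$. Write the basis
of Lemma~\ref{lem:gap} as $R_i(D)\varphi$, $1\le i\le k$, where the $R_i$ form a
basis of the real polynomials of degree less than $k$. Let $m_i$ be the
orders~\eqref{orders}. The functions $u_i=R_i(D)u$ are solutions, and their
Wronskian is a nonzero constant multiple of $\tau_k(x,t)$.

Since $\partial_tu_i=D^2u_i$, Taylor's formula gives
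\[
u_i(x,t)=c_i\,h_{m_i}(x,t)+O\bigl((|x|+|t|^{1/2})^{m_i+1}\bigr),\qquad c_i\neq0 .
\]
Thus $\varepsilon^{-m_i}u_i(\varepsilon\xi,\pm\varepsilon^2)\to
c_ih_{m_i}(\xi,\pm1)$ as $\varepsilon\downarrow0$, locally uniformly in
$\xi\in\C$. Taking Wronskians, we obtain, with a constant $c\ne0$,
\begin{equation}\label{scaling}
\varepsilon^{-j(l-j)}\tau_k(\varepsilon\xi,\pm\varepsilon^2)\to
c\,W(h_0,\dots,h_{a-1},h_{a+l-j},\dots,h_{a+l-1})=c\,W_{j,l}(\xi,\pm1).
\end{equation}
The last equality follows from $h_0=1$ and $Dh_q=h_{q-1}$.

Let $U$ be a small disc about $0$ whose closure contains no other zero of
$\tau_k(\cdot,0)$. By Lemma~\ref{lem:gap} and Rouch\'e's theorem,
$\tau_k(\cdot,t)$ has exactly $j(l-j)$ zeroes in $U$ for small $t$. The limit
in~\eqref{scaling} has degree $j(l-j)$, so by Hurwitz's theorem it accounts for all
of them. A nonreal zero of the limit gives nonreal zeroes of $\tau_k(\cdot,t)$. A
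simple real zero of the limit gives a simple zero, which is real by symmetry. Now
apply Lemma~\ref{lem:hermite}.
\end{proof}

\subsection{The real axis, the circle and finite intervals}

\begin{theorem}\label{thm:sturm}
Let $u$ be a solution on $\R\times J$, and let $\tau_k(\cdot,t)\not\equiv0$ for
all $t\in J$. Assume that one of the following holds.
\begin{itemize}
\item[\emph{I.}] The real zeroes of $\tau_1(\cdot,t),\dots,\tau_k(\cdot,t)$ stay
in a bounded set when $t$ stays in a compact subset of $J$.
\item[\emph{II.}] The function $u$ is $2\pi$-periodic in $x$, and zeroes are
counted over one period.
\end{itemize}
Then $S_k(t)$ is a nonincreasing, left continuous step function on $J$. It drops
immediately after a time $t_0<\sup J$ if and only if $\tau_k(\cdot,t_0)$ and
$\tau_{k+1}(\cdot,t_0)$ have a common real zero.
\end{theorem}

\begin{proof}
Fix $t_0\in J$. The product $\tau_1\cdots\tau_k$ has finitely many real zeroes at
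time $t_0$. By compactness, for $t$ near $t_0$ every real zero of
$\tau_m(\cdot,t)$, $m\le k$, lies near a real zero of $\tau_m(\cdot,t_0)$. By
Lemma~\ref{lem:local}, these zeroes are simple when $t\neq t_0$, so each has
weight~$1$.

Consider a gap $(a,a+l)$ of $u(\cdot,t_0)$ with $a<k$, and put
$i=\min(k-a,l-1)$. By definition it contributes $\sum_{j\le i}\nu^-(j,l)$ to
$S_k(t_0)$. By Lemma~\ref{lem:local} it contributes the same amount to $S_k(t)$
for $t$ just below $t_0$, and $\sum_{j\le i}\nu^+(j,l)$ for $t$ just above $t_0$.
By Lemma~\ref{lem:sums} the last sum is no larger, and it is smaller exactly when
$k-a\le l-2$. This means that both $k$ and $k+1$ lie inside the gap.

Thus $S_k$ is constant on each side of $t_0$ nearby, and
$S_k(t_0-0)=S_k(t_0)\ge S_k(t_0+0)$, with strict inequality exactly in the case
stated. As $t_0$ is arbitrary, the theorem follows.
\end{proof}

\begin{corol}\label{cor:interval}
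Let $u$ be a solution near $[x_1,x_2]\times[t_1,t_2]$, with
$\tau_k(\cdot,t)\not\equiv0$ for all $t$. Suppose that $\tau_1,\dots,\tau_k$
together have $B<\infty$ zeroes on $\{x_1,x_2\}\times[t_1,t_2]$, each of them
simple in $x$. Then, for $X=(x_1,x_2)$,
\[
S_k(u(\cdot,t_2);X)\le S_k(u(\cdot,t_1);X)+B .
\]
\end{corol}

\begin{proof}
The preceding argument applies to the zeroes inside $X$. A simple zero which is at
an endpoint at time $t_0$ is not counted at that time, and it contributes $0$ or
$1$ on each side of $t_0$. So it raises the count by at most~$1$.
\end{proof}

\section{Proof of the Hawaii inequalities of all orders}\label{s3}

The following theorem contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:poly}
Let $p$ be a real polynomial of degree $d$, let $1\le k\le d$, and put
$r=\lceil k/2\rceil$. Then
\begin{equation}\label{polybounds}
\sum_{\substack{1\le j\le k\\ j\equiv d\ (\mathrm{mod}\ 2)}}j\ \le\ S_k(p)\ \le\ r(d+1-r).
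\end{equation}
For $k=d$, both bounds equal $\lfloor(d+1)^2/4\rfloor$. The upper bounds are
attained by $h_d(\cdot,-1)$, and the lower bounds by $h_d(\cdot,1)$.

Moreover, $p$ attains the $k$-th upper bound if and only if $\tau_k[e^{-tD^2}p]$
and $\tau_{k+1}[e^{-tD^2}p]$ have no common real zero for any $t>0$.
\end{theorem}

\begin{proof}
The polynomial $u=e^{tD^2}p$ is a solution on $\R\times\R$. For $m\le d$, the
function $\tau_m(\cdot,t)$ is the Wronskian of polynomials of degrees
$d,d-1,\dots,d-m+1$ whose leading coefficients do not depend on $t$. So it has
degree $m(d+1-m)$, and its leading coefficient does not depend on $t$. Hence
condition~I of Theorem~\ref{thm:sturm} holds.

As $t\to\pm\infty$, the polynomial $|t|^{-d/2}u(|t|^{1/2}\xi,t)$ tends to a
nonzero multiple of $h_d(\xi,\pm1)$. Also $\tau_m[h_d]$ equals $W_{m,d+1}$ up to
sign, and it has the same degree as $\tau_m(\cdot,t)$. By Lemma~\ref{lem:hermite}
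and Hurwitz's theorem,
\[
Z_m(u(\cdot,t))=Z_m(h_d(\cdot,\pm1))=\nu^\pm(m,d+1)
\]
for all large $\pm t$. Theorem~\ref{thm:sturm} now gives
\[
\sum_{m\le k}\nu^+(m,d+1)\le S_k(p)\le\sum_{m\le k}\nu^-(m,d+1).
\]
By Lemma~\ref{lem:sums}, this is~\eqref{polybounds}, and the two bounds coincide
for $k=d$. Finally, the upper bound is attained exactly when $S_k(t)$ has no drop
at a negative time. Theorem~\ref{thm:sturm} turns this into the stated criterion.
\end{proof}

For $k=2$ we recover Theorem~A. The identity for $k=d$ also tells us where the
missing zeroes of $Q$ have gone.

\begin{corol}
For every real polynomial $p$ of degree $d\ge2$,
\[
Z_\C(p)-Z_\R(Q[p])=\sum_{k=3}^dZ_k(p)-\Bigl\lfloor\frac{(d-1)^2}4\Bigr\rfloor\ge0 .
\]
\end{corol}

\begin{proof}
Use Theorem~\ref{thm:poly} with $k=2$ and $k=d$, Remark~\ref{rem:weights}, and the
identity $\lfloor(d+1)^2/4\rfloor=d+\lfloor(d-1)^2/4\rfloor$.
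\end{proof}

\begin{example}
For $p=x^3+1$ we have $\tau_2=6x-3x^4$ and $\tau_3=-36(x^3+1)$, so
$(Z_1,Z_2,Z_3)=(1,2,1)$. For $p=x^3-x$ we get $(3,0,1)$, and for $p=x^3+x$ we get
$(1,0,3)$. The sum is $4$ in each case.
\end{example}

Since $\tau_k[e^{\beta x}p]=e^{k\beta x}\tau_k[p]$, Theorem~\ref{thm:poly} also
applies to $e^{\beta x}p$. The next theorem covers the remaining functions in
$\mathcal{L-P}^*$ with finitely many zeroes.

\begin{theorem}
Let $\varphi(x)=e^{-\alpha x^2+\beta x}p(x)$, where $\alpha>0$, $\beta\in\R$, and
$p$ is a real polynomial of degree $d\ge1$. Then $S_k(\varphi)\le d\lceil k/2\rceil$
for all $k\ge1$. The Hermite functions give equality.
\end{theorem}

\begin{proof}
Let $G(x,t)=t^{-1/2}e^{-x^2/4t}$. Then $D^mG/G$ is a nonzero multiple of
$t^{-m/2}h_m(x/\sqrt t,-1)$. After a translation we can therefore write
$\varphi=q(D)G(\cdot,1/4\alpha)$, with a real polynomial $q$ of degree $d$.
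Consider the solution $u=q(D)G$ for $t>0$.

The quotient $\tau_m(\cdot,t)/G^m$ is the Wronskian of polynomials of degrees
$d,\dots,d+m-1$. So it has degree $md$ for every $t>0$, and condition~I holds. As
$t\downarrow0$, the leading term of $q$ dominates. In the variable $\xi=x/\sqrt t$,
the suitably normalized quotient tends to $W_{m,d+m}(\xi,-1)$, which also has
degree $md$. Hence, for small $t$, we have $Z_m=d$ for odd $m$ and $Z_m=0$ for
even $m$. Apply Theorem~\ref{thm:sturm}. If $q$ is a monomial, these values hold
for every $t>0$.
\end{proof}

\section{Bounds on the number of real zeroes for exponential sums and Laplace
transforms}\label{s4}

For $k=1$, the upper bound in the next theorem is Descartes' rule of signs. For
larger $k$, the determinant $\tau_k$ can contain $\binom nk$ different
exponentials, while our bound is less than $kn$.

\begin{theorem}\label{thm:descartes}
Let $\varphi(x)=\sum_{i=1}^nc_ie^{\lambda_ix}$, where
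$\lambda_1<\dots<\lambda_n$ and the $c_i$ are real and nonzero. Let $v_j$ be the
number of indices $i$ with $c_ic_{i+j}<0$. Then
\[
v_{n-1}+\dots+v_{n-k}\le S_k(\varphi)\le v_1+\dots+v_k,\qquad 1\le k\le n-1 .
\]
Both bounds are attained for every choice of the exponents and of the signs. In
particular, $S_{n-1}(\varphi)$ is the number of pairs of coefficients of opposite
sign.
\end{theorem}

\begin{proof}
Take $u=\sum c_ie^{\lambda_ix+\lambda_i^2t}$. By the Cauchy--Binet formula,
\begin{equation}\label{binet}
\tau_m(x,t)=\sum_{|A|=m}\Delta_A^2\prod_{i\in A}c_ie^{\lambda_ix+\lambda_i^2t},
\end{equation}
where $\Delta_A$ is the Vandermonde determinant of the $\lambda_i$, $i\in A$. A
single term dominates as $x\to\pm\infty$, locally uniformly in $t$. So condition~I
holds.

Put $t=-T$ and $x=2Ty$, with $T$ large. Apart from a common factor and constants
independent of $T$, the term with index $A$ is
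\[
\exp\Bigl(-T\sum_{i\in A}(\lambda_i-y)^2\Bigr).
\]
The dominant set $A$ therefore consists of the $m$ exponents nearest to $y$. It
changes only at the points $y_i=(\lambda_i+\lambda_{i+m})/2$, $1\le i\le n-m$,
where exactly the two sets $\{i,\dots,i+m-1\}$ and $\{i+1,\dots,i+m\}$ are tied.

Outside small fixed neighbourhoods of these points, one term exceeds all others by
a factor exponentially large in $T$, so $\tau_m\ne0$. Near $y_i$, the quotient of
$\tau_m$ by the first of the two tied terms is
\[
1+\rho\,e^{2T(\lambda_{i+m}-\lambda_i)(y-y_i)}+\text{remainder},
\]
where $\rho$ is a constant with the sign of $c_ic_{i+m}$. The remainder and its
$x$-derivative are exponentially smaller than the larger of the two displayed
terms. So there is one simple zero near $y_i$ if $\rho<0$, and none if $\rho>0$.
Hence $Z_m(u(\cdot,-T))=v_m$ for large $T$.

For $t=T$ and $x=-2Ty$, the complement of the dominant set consists of the $n-m$
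exponents nearest to $y$. The same argument gives $Z_m(u(\cdot,T))=v_{n-m}$.
Theorem~\ref{thm:sturm} yields both bounds, and the functions $u(\cdot,\pm T)$
attain them.
\end{proof}

We say that a real measure $\mu$ has at most $s$ sign changes if $\R$ splits into
$s+1$ intervals on each of which $\mu$ has constant sign.

\begin{theorem}\label{thm:laplace}
Let $\mu$ have at most $s$ sign changes, and let
$\varphi(x)=\int e^{\lambda x}d\mu(\lambda)$ converge absolutely on an open
interval $I$. If $\tau_k[\varphi]\not\equiv0$, then
\[
S_k(\varphi;I)\le s\,\frac{k(k+1)}2 .
\]
This bound is sharp for all $s$ and $k$.
\end{theorem}

\begin{proof}
For a finite sum with at most $s$ sign changes we have $v_j\le js$, since each
sign change lies between $c_i$ and $c_{i+j}$ for at most $j$ values of $i$. So the
bound follows from Theorem~\ref{thm:descartes}; if $k$ equals the number of terms,
note that $\tau_k$ has no zeroes. For $s+1$ blocks of $k$ equal signs, alternating
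from block to block, $v_j=js$ for all $j\le k$. This proves sharpness.

In general, $u=\int e^{\lambda x+\lambda^2t}d\mu(\lambda)$ is a solution on
$I\times(-\infty,0]$. Let $X\subset I$ be compact. By Lemma~\ref{lem:local}, for
small $t<0$ the functions $\tau_1(\cdot,t),\dots,\tau_k(\cdot,t)$ together have at
least $S_k(\varphi;X)$ simple real zeroes. Fix such a $t$. Riemann sums for the
measure $e^{\lambda^2t}d\mu$, with partitions that respect its intervals of
constant sign, are finite exponential sums with at most $s$ sign changes. They
converge to $u(\cdot,t)$ locally uniformly in $\C$. Simple real zeroes persist
under such approximation, so $S_k(\varphi;X)\le sk(k+1)/2$. Let $X$ exhaust $I$.
\end{proof}

\begin{note}\label{rem:ksets}
For exponential sums, the single numbers $Z_k$ have no bound $Cn$ with an absolute
constant $C$. Consider $n$ lines $b_i+\lambda_iy$ in general position, and suppose
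that the set of the $k$ highest lines changes $M$ times. For some choice of signs
$\epsilon_i$, at least $M/2$ of the changes exchange lines of opposite sign.
By~\eqref{binet}, for $\varphi=\sum\epsilon_ie^{Tb_i+\lambda_ix}$ and large $T$, the
function $\tau_k$ then changes sign at least $M/2$ times. T\'oth~\cite{To}
constructed examples with $M=n\,e^{\Omega(\sqrt{\log k})}$ for $n\ge2k$.
\end{note}

\noindent\textbf{Open problem.} \textit{Describe the vectors $(Z_1,\dots,Z_d)$
that occur for real polynomials of degree $d$. Is $Z_k=O(d)$ uniformly in $k$?}

\section{Bounds on the number of real zeroes for periodic functions and for the
Riemann $\Xi$-function}\label{s5}

\subsection{Periodic functions}

Here all zeroes are counted over one period.

\begin{theorem}
Let $\varphi(x)=\sum c_me^{imx}$ be real, analytic and $2\pi$-periodic. Let
$N_1<N_2<\dots$ be the positive integers $m$ with $c_m\neq0$, and let $k\ge1$ be
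less than the rank of $\varphi$.
\begin{itemize}
\item[\emph{I.}] We have $S_k(\varphi)\ge2(N_1+\dots+N_r)$, where
$r=\lceil k/2\rceil$ if $c_0=0$, and $r=\lfloor k/2\rfloor$ otherwise.
\item[\emph{II.}] If $\varphi$ is a trigonometric polynomial, then $S_k(\varphi)$
is at most twice the sum of the $\lceil k/2\rceil$ largest $N_j$.
\end{itemize}
Both bounds are sharp for every set of frequencies.
\end{theorem}

\begin{proof}
Take $u=\sum c_me^{imx-m^2t}$ for $t\ge0$, and for all real $t$ in case~II.
Formula~\eqref{binet} holds with the exponents $im$. As $t\to+\infty$, it is
dominated, uniformly in $x$ and together with its derivative, by the sets $A$ of
frequencies that minimize $\sum_{m\in A}m^2$.

There are two possibilities. If the minimizing set is unique, it is symmetric. Its
term is a nonzero constant in $x$, and the determinant has no real zeroes for
large $t$. Otherwise there are two minimizing sets, which differ by the choice of
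$N_j$ or $-N_j$. Their terms add up to a nonzero multiple of
$\cos(N_jx+\theta)$, and the determinant has $2N_j$ simple real zeroes. The second
case occurs for $\tau_{2j-1}$ if $c_0=0$, and for $\tau_{2j}$ if $c_0\neq0$.

For a trigonometric polynomial and $t\to-\infty$, the maximizing sets dominate.
Then $\tau_{2j}$ has no real zeroes, and the number of real zeroes of
$\tau_{2j-1}$ is twice the $j$-th largest frequency. Theorem~\ref{thm:sturm} gives
both bounds, and $u(\cdot,t)$ attains them for large $|t|$.
\end{proof}

For $k=1$, part~I is the Sturm--Hurwitz theorem. A trigonometric polynomial of
degree $N$ has $2N$ complex zeroes per period. So, for $k=2$, part~II is the Hawaii
inequality $Z_\R(Q[\varphi])\le Z_\C(\varphi)$ per period.

\subsection{The Riemann $\Xi$-function}

Let $\Xi(z)=\xi(\frac12+iz)$, and put $\Xi_\lambda=e^{-\lambda D^2}\Xi$. We use two
known facts. By de Bruijn~\cite{dB}, $\Xi_1$ has only real zeroes. For
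$\lambda=0$ and $\lambda=1$, the number of zeroes of $\Xi_\lambda$ with
$|\operatorname{Re}z|\le T$ is
\begin{equation}\label{count}
\frac T\pi\log\frac T{2\pi}-\frac T\pi+O(\log T).
\end{equation}
For $\lambda=0$ this is the Riemann--von Mangoldt formula. For $\lambda=1$ it
follows from the formula of Ki, Kim and Lee~\cite{KKL}.

\begin{theorem}
The number of real zeroes of $Q[\Xi]$ in $[-T,T]$ is at most the number of nonreal
zeroes of $\Xi$ with $|\operatorname{Re}z|\le T$, plus $O(\log^2T)$.
\end{theorem}

\begin{proof}
The solution
\[
u(x,t)=e^{tD^2}\Xi(x)=\pi^{-1/2}\int_{-\infty}^{\infty}\Xi(x+2w\sqrt t)\,e^{-w^2}dw
\]
is entire in $x$ and $t$, and even in $x$. It has infinite rank for each $t$. Put
$F=\tau_1\tau_2$, and let $C$ denote absolute constants. For large $T$ and all
$\eta\in\C$, Stirling's formula gives
\[
\log|\Xi(T+\eta)|\le-\pi T/4+C(1+|\eta|)\log(T+|\eta|).
\]
Inserting this in the integral and using Cauchy's estimates, we get
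\begin{equation}\label{upper}
\log|F(z,t)|\le-3\pi T/4+C\log^2T,\qquad |z-T|\le20,\ |t|\le2 .
\end{equation}

The point $z_0=T-\frac{19}2i$ corresponds to $s=10+iT$, and
\[
-Q[\Xi](z_0)=\sum_{m\ge2}\frac{\Lambda(m)\log m}{m^s}+O(1/T),
\]
where $\Lambda$ is von Mangoldt's function. The first term of this series exceeds
the sum of the moduli of the others, so $|Q[\Xi](z_0)|$ is bounded below. Since
$F(\cdot,0)=\Xi^3Q[\Xi]$, we obtain $\log|F(z_0,0)|\ge-3\pi T/4-C\log T$. Apply the
two-constants theorem in the disc $|z-T|<20$ slit along $[T,T+1]$. It shows that
\begin{equation}\label{lower}
\log|F(x_0,0)|\ge-3\pi T/4-C\log^2T
\end{equation}
for all $x_0$ in some subinterval of $(T,T+1)$.

By Lemma~\ref{lem:local}, the real points $(x,t)$ at which $\tau_1$ or $\tau_2$ has
a multiple zero in $x$ are isolated. So we can choose $x_0$ such that the segment
$\{x_0\}\times[-1,0]$ avoids them. By~\eqref{upper}, \eqref{lower} and Jensen's
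formula, $F(x_0,\cdot)$ has $O(\log^2T)$ zeroes in $|t|\le1$.
Corollary~\ref{cor:interval}, applied on $X=(-x_0,x_0)$, gives
\[
Z_1(\Xi;X)+Z_2(\Xi;X)\le Z_1(\Xi_1;X)+Z_2(\Xi_1;X)+O(\log^2T).
\]
The function $\Xi_1$ has order less than $2$ and only real zeroes. So $Q[\Xi_1]<0$
away from its poles, and $Z_2(\Xi_1;X)=0$. By~\eqref{count}, $Z_1(\Xi_1;X)$ differs
by $O(\log T)$ from the number of all zeroes of $\Xi$ with
$|\operatorname{Re}z|\le T$. Subtracting the real zeroes of $\Xi$ completes the
proof.
\end{proof}

\end{document}
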